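\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Co}{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}

\title{\bf The Universal Bootstrap in Every Dimension:\\ A Sharp Criterion and a Fourth-Moment Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The universal bootstrap approximates the law of $\|\hat\Sigma-\Sigma_0\|$ by simulating Gaussian data. Zhang, Jiang and Yao proved its consistency for bounded commuting matrices with a regular spectral edge, when the dimension $p$ grows like $n^\gamma$ with $\gamma\ge1$. Under the null hypothesis $\Sigma=\Sigma_0$ we remove all of these conditions. For every $n$, $p$ and $\Sigma$, the Kolmogorov error is at most $C(n^{-1}+\Delta\beta)^c$, where $\Delta$ is the difference between the fourth moments of the true and the simulated entries and $\beta\in(0,1]$ is an explicit function of $n$ and the spectrum of $\Sigma$. Edge regularity forces $\beta=O(1/n)$. We show that $\beta\to0$ is necessary and sufficient for the Gaussian bootstrap to be consistent for all entry distributions and eigenvectors, and that matching the fourth moment gives consistency for every $\Sigma$. The same bound holds for the largest eigenvalue of $\hat\Sigma-\Sigma_0$ for all pairs $(\Sigma,\Sigma_0)$, and for the norm unless a hard lower edge interferes. The proofs use no local law.
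\end{abstract}

\section{Introduction}\label{intro}

Let $X_1,\dots,X_n\in\mathbb R^p$ be independent centered observations with covariance matrix $\Sigma$, and put $\hat\Sigma=n^{-1}\sum_iX_iX_i^T$. To calibrate an operator norm test of $H_0:\Sigma=\Sigma_0$, one needs the law of
\begin{equation}\label{stat}
T=\|\hat\Sigma-\Sigma_0\| .
\end{equation}
Under $H_0$ the order of magnitude of $T$ is known in every dimension \citep{KL}, but its law is a harder matter. Resampling is consistent when $p$ is small or the eigenvalues of $\Sigma$ decay quickly \citep{HXZ,LEM}, and it can fail for spectral statistics when $p$ is comparable to $n$ \citep{EKP}. \citet{ZJY} proposed the \emph{universal bootstrap}, which recomputes $T$ from Gaussian data. Their Theorem 3.2 bounds its Kolmogorov error by $n^{-\delta}$ under four structural conditions. The dimension satisfies $p\asymp n^\gamma$ with $\gamma\ge1$. The matrices $\Sigma$ and $\Sigma_0$ are bounded, with a positive fraction of the spectrum of $\Sigma$ away from zero. They commute. Finally, if $\gamma=1$, the relevant spectral edge is regular.

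This article determines when the method works under $H_0$, with none of these conditions, and repairs it when it does not. A single number $\beta$ governs the answer. It is the share of one population direction in the equation that locates the edge.

\subsection{A barrier approach: dispensing with edge regularity}

Edge universality for $\hat\Sigma$ with a general population was established by \citet{BPZ}, \citet{LS} and \citet{KY}, under regularity conditions that go back to \citet{EK}. Recent work allows dependent coordinates \citep{CL} and noncommuting noncentral terms \citep{HHB}. These two papers also assume $p\asymp n$ and a regular edge. Multiplier bootstraps for the edge of $\hat\Sigma$ are studied by \citet{DHX} and \citet{Xie}. For spiked populations, \citet{FP} proved universality for diagonal finite-rank spikes, \citet{BY} showed that separated outliers can depend on the fourth moment, and \citet{JB} proved a four moment theorem for such outliers. \citet{BvH} obtain universality with no structural conditions, but for the location of the spectrum rather than the law of its edge.

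We do not identify any limit law, and so we need not distinguish regular edges, critical spikes and outliers. The event $\{T\le t\}$ says that a sum of $n$ rank-one matrices lies between two deterministic barriers. We add the summands one at a time, moving each barrier so that the resolvent stays close to a martingale. Three traces of the resolvent then form a closed system, which locates the extreme eigenvalue on the scale of its fluctuations. A one-row expansion gives both anti-concentration on that scale and the comparison of two ensembles.

Moving barriers come from \citet{BSS}, \citet{SV} and \citet{CT}. Resolvent martingales along characteristics were used by \citet{vSW} and, one observation at a time, by \citet{CM}. Row replacement follows \citet{PY}. Our anti-concentration argument is a discrete version of the integration by parts bound for densities \citep{Nu}.

\subsection{A motivating example: one spike}

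Suppose that $H_0$ holds, that $\Sigma$ has eigenvalues $\theta\ge1,1,\dots,1$, and that $n,p\to\infty$ at arbitrary rates. We show in Section \ref{apps} that the Gaussian bootstrap is consistent, for all entry distributions and all directions of the spike, exactly when
\begin{equation}\label{spike}
\limsup\frac{\theta-1}{1+\sqrt{p/n}}\le1 .
\end{equation}
The threshold $\theta=2+\sqrt{p/n}$ itself is included. Above it, a test of nominal level $1\%$ can have size above $40\%$. Simulating from a three-point law with the estimated kurtosis restores the correct size for every $\theta$.

\subsection{Our contributions}

First, we prove the bound $C(n^{-1}+\Delta\beta)^c$ for the Kolmogorov distance between two ensembles, with constants free of $p$, $\Sigma$ and $\Sigma_0$. It holds for $\lambda_1(\hat\Sigma-\Sigma_0)$ for all pairs of matrices, and for $T$ for all $\Sigma=\Sigma_0$. Third moments need not match.

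Second, we prove a converse. Under $H_0$, the condition $\beta\to0$ is necessary as well as sufficient for the Gaussian bootstrap to be consistent for all entry distributions and eigenvectors.

Third, we obtain a test with asymptotically exact size for every $p$ and every $\Sigma_0\succ0$. Matching the kurtosis in a parametric bootstrap was proposed by \citet{LBA}, who proved consistency for linear spectral statistics.

One case remains open. When $\Sigma\ne\Sigma_0$, the norm can be attained at a \emph{hard} lower edge, as happens for $p=n$, $\Sigma=I$ and $\Sigma_0=3I$. That particular example follows from \citet{TV}, but our theorems do not cover hard edges. This case cannot occur under $H_0$. We also make no attempt to optimize $c$; sharper rates are known for $\Sigma=I$ and $p\asymp n$ \citep{SX}.

\subsection{Notations and paper organization}

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, $\lambda_1\ge\dots\ge\lambda_p$ for eigenvalues, and $\preceq$ for the Loewner order. Scalars are identified with multiples of the identity. The Euclidean norm is $|\cdot|$, the $L^q$ norm is $\|\cdot\|_q$, and $\diag N$ is the vector of diagonal entries of $N$. The Kolmogorov distance is $d_K$. Section \ref{proc} describes the procedure, Section \ref{theory} states the main results, and Section \ref{apps} applies them to testing. The remaining proofs are in the supplementary material, which follows Section \ref{apps}.

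\section{Universal bootstrap}\label{proc}

Let $X_i=\Sigma^{1/2}Z_i$, where $Z_i^T$ is the $i$th row of an $n\times p$ array $Z$. Given a second array $Z^*$, define $\hat\Sigma^*$ and $T^*$ by the same formulas, with the same $\Sigma$ and $\Sigma_0$. The procedure of \citet{ZJY} takes $Z^*$ standard Gaussian. We also allow the law $\nu_\mu$, $\mu\ge1$, which puts mass $1/(2\mu)$ at each of $\pm\sqrt\mu$ and the rest at $0$. It has mean $0$, variance $1$ and fourth moment $\mu$. Under $H_0$ with $\Sigma_0\succ0$ the array $Z$ is observable, so $\mu$ is easy to estimate.

\begin{algorithm}[ht]
\caption{Universal bootstrap test of $H_0:\Sigma=\Sigma_0$}\label{alg}
Compute $T$, $Z_i=\Sigma_0^{-1/2}X_i$ and $\hat\mu=\max\{1,(np)^{-1}\sum_{ij}Z_{ij}^4\}$\;
\For{$b=1,\dots,n_b$}{
draw $Z^b$ with i.i.d.\ entries from $N(0,1)$ (Gaussian version) or from $\nu_{\hat\mu}$ (matched version)\;
$T^b\leftarrow\|n^{-1}\Sigma_0^{1/2}(Z^b)^TZ^b\Sigma_0^{1/2}-\Sigma_0\|$\;}
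Return the p-value $\hat\pi=(1+\#\{b:T^b\ge T\})/(n_b+1)$.
\end{algorithm}

\section{Theoretical guarantees}\label{theory}

\subsection{Universality properties}

Fix $\tau\in(0,1]$ and constants $C_k$. We take $\Sigma$ positive definite and $\Sigma_0$ symmetric.

\begin{ass}\label{ass1}
In each of $Z$ and $Z^*$ the entries are independent, with mean $0$, variance $1$, and $k$th absolute moment at most $C_k$ for every $k$.
\end{ass}

\begin{ass}\label{ass2}
$\E (Z^*_{ij})^4\ge1+\tau$ for all $i,j$.
\end{ass}

Assumption \ref{ass1} is that of \citet{ZJY}; the entries need not be identically distributed. Assumption \ref{ass2} concerns only the simulated array and holds for Gaussian entries. Some such condition is needed, because $T^*$ is constant when $p=1$ and $Z^*_{ij}=\pm1$. Put
\[
\Delta=\max_{i,j}\big|\E Z_{ij}^4-\E(Z_{ij}^*)^4\big| .
\]

For each sign, consider the following equations in $E_\pm\in\mathbb R$ and $m_\pm>0$:
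\begin{equation}\label{edge}
\begin{gathered}
A_\pm=\frac{m_\pm}n\,\Sigma^{1/2}\big(E_\pm\pm\Sigma_0\mp m_\pm\Sigma\big)^{-1}\Sigma^{1/2}\succ0,\\
m_\pm=1\pm\tr A_\pm,\qquad n\tr A_\pm^2=1 .
\end{gathered}
\end{equation}
The number $E_\pm$ is the deterministic location of $\lambda_1(\pm(\hat\Sigma-\Sigma_0))$. Section \ref{anchors} shows that there is exactly one solution for the upper sign and at most one for the lower sign. If there is none we set $m_-=0$; that section defines $E_-$ in this case too. Small $m_-$ is what we mean by a hard edge. Define
\[
\beta_\pm=n\|A_\pm\|^2=\frac{\|A_\pm\|^2}{\tr A_\pm^2}\in[1/p,1].
\]
In all statements below, $c>0$ is an absolute constant, and $C$ depends only on $\tau$ and finitely many of the $C_k$.

\begin{theorem}[Universality of extreme eigenvalues]\label{thm1}
Under Assumptions \ref{ass1} and \ref{ass2}, for all $n$, $p$, $\Sigma$ and $\Sigma_0$,
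\[
d_K\big(\lambda_1(\hat\Sigma-\Sigma_0),\,\lambda_1(\hat\Sigma^*-\Sigma_0)\big)\le C\,(n^{-1}+\Delta\beta_+)^c .
\]
If $m_-\ge\tau$, the same bound holds for $\lambda_p$ with $\beta_-$ in place of $\beta_+$.
\end{theorem}

Taking $\Sigma_0=0$, we see that the law of the largest sample eigenvalue depends asymptotically only on the fourth moments of the entries, for every population and every dimension. The fourth moments do not matter either if $\beta_+\to0$.

\subsection{Consistency of universal bootstrap}

Let $\rho_n=d_K(T,T^*)$.

\begin{theorem}[Universal bootstrap consistency]\label{thm2}
Under Assumptions \ref{ass1} and \ref{ass2},
\begin{equation}\label{main}
\rho_n\le C\,(n^{-1}+\Delta\beta)^c
\end{equation}
in each of the following cases.
\begin{enumerate}
\item[(i)] $\Sigma_0=\Sigma$ and $\beta=\beta_+$. In this case also $\sup_t\Pp(T^*=t)\le Cn^{-c}$.
\item[(ii)] $\tr\Sigma\ge3n\|\Sigma_0\|$ and $\beta=\beta_+$.
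\item[(iii)] $m_-\ge\tau$ and $\beta=\max(\beta_+,\beta_-)$.
\item[(iv)] $p\le n/\tau$ and $\|\Sigma\|\le1/\tau$. Either $E_+\ge E_-+\tau$ and $\beta=\beta_+$, or $E_-\ge E_++\tau$, $m_-\ge\tau$ and $\beta=\beta_-$.
\end{enumerate}
\end{theorem}

Case (i) places no restriction on $p$ or $\Sigma$. Since $\tr A_-\le\sqrt{p/n}$, case (iii) includes every pair of matrices when $p\le(1-2\tau)n$. The bounds extend to singular $\Sigma$: apply them to $\Sigma+\epsilon I$ and let $\epsilon\downarrow0$, using the lower limit of $\beta$ and the lower semicontinuity of $d_K$ under weak convergence.

\begin{remark}
We compare with Theorem 3.2 of \citet{ZJY}, for $\Sigma\succ0$. For commuting matrices, their Assumption $4'$ becomes $|1\pm n\lambda_j(A_\pm)|\le1/\tau$ for all $j$, at the dominant edge or edges. It therefore gives $\beta=O(1/n)$. When $\gamma>1$, their conditions give $\tr\Sigma\gtrsim p\gg n$, so case (ii) applies. Then $\tr A_+<m_+$ implies $E_+\gtrsim p/n$, while $m_+\le1+\sqrt{p/n}$, so $\beta_+=O(1/p)$. Thus Theorem \ref{thm2} recovers their conclusion except at a dominant, or jointly dominant, lower edge with $m_-\to0$.
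\end{remark}

\subsection{Sharpness of the criterion}

Under $H_0$, the parameter $\beta=\beta_+$ has a scalar description. For $w>\lambda_1(\Sigma)$, put $\omega_j=\lambda_j(\Sigma)/(w-\lambda_j(\Sigma))$ and $x_k=n^{-1}\sum_j\omega_j^k$. Substituting $w=E_+/(m_+-1)$ in \eqref{edge} gives $1-1/m_+=\sqrt{x_2}$ and $m_+=x_1/x_2$. Hence
\begin{equation}\label{betanull}
\beta=\frac{\omega_1^2}{\sum_j\omega_j^2},\qquad\text{where $w$ is the unique root of}\quad\sqrt{x_2}+\frac{x_2}{x_1}=1 .
\end{equation}
For example, $\beta\le1/k$ if the top eigenvalue of $\Sigma$ has multiplicity $k$.

\begin{theorem}[Failure of the Gaussian bootstrap]\label{thm3}
For every $\beta_0>0$ there are $\mu$ and $n_0$ with the following property. Let $n\ge n_0$, and let $\Sigma=\Sigma_0$ be diagonal with nonincreasing entries and $\beta\ge\beta_0$. Let $Z$ have independent entries, with law $\nu_\mu$ in the first column and $N(0,1)$ elsewhere, and let $Z^*$ be standard Gaussian. Then there is $t_*$ such that
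\[
\Pp(T^*>t_*)\le0.01\qquad\text{and}\qquad\Pp(T>t_*)\ge0.44 .
\]
\end{theorem}

Theorems \ref{thm2}(i) and \ref{thm3} together give the criterion.

\begin{Co}\label{iff}
Fix a sequence of dimensions and positive spectra, and let $Z^*$ be Gaussian. Then $\rho_n\to0$ for all matrices $\Sigma=\Sigma_0$ with these spectra and all arrays $Z$ with independent standardized entries and uniformly bounded moments if and only if $\beta\to0$.
\end{Co}

\section{Application to covariance inference}\label{apps}

\begin{Co}[Size of the test]\label{size}
Let $H_0$ hold with $\Sigma_0\succ0$, and let $Z$ satisfy Assumption \ref{ass1}. Then
\[
\sup_{0\le\alpha\le1}|\Pp(\hat\pi\le\alpha)-\alpha|\le C\epsilon_n+\frac1{n_b+1},
\]
where $\epsilon_n=(n^{-1}+\beta)^c$ for the Gaussian version of Algorithm \ref{alg}. If all entries of $Z$ have the same fourth moment $\mu\ge1+\tau$, the bound holds with $\epsilon_n=n^{-c}$ for the matched version, whatever $p$ and $\Sigma_0$ are.
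\end{Co}

\begin{proof}
In the matched case, $|\hat\mu-\mu|\le n^{-1/4}$ with probability $1-O(n^{-1/2})$, by Chebyshev's inequality. On this event Theorem \ref{thm2}(i) applies to $\nu_{\hat\mu}$ with $\Delta\le n^{-1/4}$. In both cases it follows that $\pi=\Pp(T^1\ge T\mid Z)$ is within $O(\epsilon_n)$ of $\bar F(T)$, where $\bar F(t)=\Pp(T\ge t)$. The same theorem shows that the atoms of $T$ are $O(\epsilon_n)$. So the law of $\pi$ is within $O(\epsilon_n)$ of the uniform law in $d_K$. The probability $\Pp(\hat\pi\le\alpha\mid Z)$ is a monotone function of $\pi$. If $\pi$ were exactly uniform, $\hat\pi$ would be uniform on $\{1,\dots,n_b+1\}/(n_b+1)$. The claim follows.
\end{proof}

We now verify \eqref{spike}. For that spectrum $\omega_2=1/(w-1)$ and $\omega_1^2/\omega_2^2=(p-1)\beta/(1-\beta)$. Thus \eqref{betanull} becomes
\[
w-1=\sqrt{\frac{p-1}{n(1-\beta)}}+\frac1{1-\beta+\sqrt{\beta(1-\beta)/(p-1)}},\qquad
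\frac{w-\theta}{w-1}=\theta\sqrt{\frac{1-\beta}{(p-1)\beta}} .
\]
If $\beta\to0$, then $\theta-1<w-1\sim1+\sqrt{p/n}$, which gives \eqref{spike}. Conversely, suppose that \eqref{spike} holds and that $\beta$ stays away from $0$ along a subsequence. Then $\theta/\sqrt p\to0$, so the second identity gives $\theta-1\sim w-1$. The first gives $\liminf(w-1)/(1+\sqrt{p/n})>1$, a contradiction. So \eqref{spike} is equivalent to $\beta\to0$, and Corollary \ref{iff} applies.

\bigskip
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theHsection}{S\arabic{section}}

\section{Conventions and standard tools}

Let $z_1,\dots,z_n$ be the rows of any array satisfying Assumption \ref{ass1}, let $S=\sum_iz_iz_i^T$, and let $\sigma\in\{1,-1\}$. We may assume that $n$ is large. The numbers $q\ge2$ and $D>0$ are arbitrary and fixed. Implicit constants may depend on them, on $\tau$ and on the $C_k$. A letter $C$ in an exponent is an absolute constant. The parameter $K$ ranges over $[1,n^{c_0}]$, where $c_0>0$ is an absolute constant so small that all the powers $K^C$ and $\Lambda^C$ below are at most $n^{1/100}$.

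For a row $z$ and deterministic complex symmetric $N,N'$,
\begin{gather}
\|z^TNz-\tr N\|_q\lesssim\|N\|_F,\label{Q1}\\
\Cov(z^TNz,z^TN'z)=2\tr NN'+\sum_j(\E z_j^4-3)N_{jj}N'_{jj}.\label{Q2}
\end{gather}
The first is Lemma B.26 of \citet{BS}, and the second is a direct expansion. If $N$ and $N'$ are real functions of the same symmetric matrix, both nondecreasing or both nonincreasing on its spectrum, Chebyshev's association inequality gives
\begin{equation}\label{Q3}
N_{jj}N'_{jj}\le(NN')_{jj}.
\end{equation}
We use the Sherman--Morrison formula in the form
\begin{equation}\label{SM}
\Big(Q^{-1}-\frac{\sigma zz^T}m\Big)^{-1}=Q+\frac{\sigma\,Qzz^TQ}{m-\sigma z^TQz},\qquad m>0.
\end{equation}
If $Q\succ0$ and the denominator is positive, this matrix is positive definite. We also use the Burkholder--Doob inequality $\|\max_k|\sum_{l\le k}\mathcal M_l|\|_q\lesssim(\sum_l\|\mathcal M_l\|_q^2)^{1/2}$ for martingale differences.

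\section{Barriers and anchors}\label{anchors}

Put $B_\sigma(t)=n\Sigma^{-1/2}(t+\sigma\Sigma_0)\Sigma^{-1/2}$. Then
\begin{equation}\label{barrier}
\lambda_1\big(\sigma(\hat\Sigma-\Sigma_0)\big)\le t\iff B_\sigma(t)-\sigma S\succeq0 ,
\end{equation}
and $T\le t$ means that this holds for both signs. We therefore study the event $B-\sigma S\succeq0$ for an arbitrary symmetric matrix $B$, which we call a barrier.

An \emph{anchor} is a matrix $A\succ0$ with $n\tr A^2\le1$ and $m:=1+\sigma\tr A>0$. It is \emph{critical} if $n\tr A^2=1$. It is \emph{soft} if $m$ is bounded below by a positive constant depending only on $\tau$; this is automatic for $\sigma=1$. Define
\begin{align*}
B(A)&=m(A^{-1}+\sigma n),&\beta(A)&=n\|A\|^2,\\
\Gamma(A)&=\tr A^3+\sigma(\tr A^2)^2,&\gamma(A)&=\tr A^3+(\tr A^2)^2 .
\end{align*}
By the Cauchy--Schwarz inequality, $(\tr A^2)^2\le\tr A\,\tr A^3$. So $\Gamma\ge m\tr A^3>0$ when $\sigma=-1$, and $\Gamma\asymp\gamma$ for all soft anchors.

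Each barrier $B$ has a \emph{curve}
\[
G=(B+w)^{-1},\qquad m=\frac1{1-\sigma\tr G},\qquad A=mG,\qquad f(w)=w+\sigma nm,
\]
defined on the interval $(w_0,\infty)$ where $G\succ0$ and $m>0$. Along the curve, $m=1+\sigma\tr A$ and $B(A)=B+f(w)$. Differentiation gives
\[
f'=1-n\tr A^2,\qquad f''=2n\Gamma(A)/m>0 .
\]
Also $f'\to1$ as $w\to\infty$. As $w\downarrow w_0$, we have $m\to\infty$ if $\sigma=1$, and $m\to0$ if $\sigma=-1$. The points with $f'\ge0$ are anchors, and every anchor for which $B(A)-B$ is scalar arises in this way.

Let $f_*(B)=\inf_wf(w)$. The infimum is attained exactly when the curve contains a critical anchor, which is then unique. This always happens for $\sigma=1$. The function $f_*$ is nonincreasing in $B$ and satisfies $f_*(B+x)=f_*(B)-x$, so it is continuous. Define $E_\sigma$ as the unique zero of $t\mapsto f_*(B_\sigma(t))$. The equations \eqref{edge} say that $B_\sigma(E_\sigma)=B(A_\sigma)$ for a critical anchor $A_\sigma$. This proves the existence and uniqueness claims made there.

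\begin{lemma}\label{two}
Let $A$ be a soft anchor and $A'$ an anchor of the same sign, with parameters $m,\beta$ and $m',\beta'$.
\begin{enumerate}
\item[(a)] If $B(A)\preceq B(A')+Km\sqrt n$, then $A'$ is soft and $m'\lesssim m$.
\item[(b)] If $A$ is critical and $B(A')\preceq B(A)+Km\sqrt n$, then $|m'/m-1|\lesssim K^{1/2}n^{-1/4}$.
\item[(c)] If $A'$ is critical in (a) or (b), then $m/2\le m'\le2m$ and $\beta'\lesssim K(\beta+n^{-1})^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $A,A'$ be any two anchors with $B(A')\preceq B(A)+x$, where $x\ge0$. Let $a_j,a_j'$ be their eigenvalues in decreasing order, and put $s=1-n\tr A^2$. Weyl's inequality gives $m'/a_j'+\sigma nm'\le m/a_j+\sigma nm+x$. Multiply by $a_j^2$, sum over $j$, and use $\tr A=\sigma(m-1)$ and $\tr A'=\sigma(m'-1)$. For every real $\kappa$ we obtain
\[
m'\sum_j\frac{(a_j-\kappa a_j')^2}{a_j'}\le\sigma\big\{(m-\kappa m')^2-m'(1-\kappa)^2\big\}-\sigma s(m-m')+\frac xn .
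\]
Take $\kappa=m/m'$ if $\sigma=1$ and $\kappa=1$ if $\sigma=-1$. Then
\begin{equation}\label{breg}
m'\sum_j\frac{(a_j-\kappa a_j')^2}{a_j'}+\frac{(m-m')^2}{\max(m',1)}+\sigma s(m-m')\le\frac xn .
\end{equation}

Part (b) is \eqref{breg} with $s=0$. Part (a) is immediate if $\sigma(m'-m)<0$. Otherwise, \eqref{breg} with $A$ and $A'$ exchanged gives $|m'-m|\le m/2$.

If $A'$ is critical in (a), the exchanged inequality again gives $|m'-m|\le m/2$. Its term $j=1$ gives $a_1'\le2a_1+(Ka_1/\sqrt n)^{1/2}$, so $\beta'\lesssim K\sqrt\beta$.

If $A'$ is critical in (b), put $b_j=\kappa a_j'$. Then $\sum_j(a_j-b_j)^2/b_j\lesssim K/\sqrt n$, and $\sum_ja_j^3\le a_1/n$. The Cauchy--Schwarz inequality, over the indices with $a_j>b_j$, gives $n\sum_ja_j(a_j-b_j)\lesssim K^{1/2}\beta^{1/4}$. Therefore
\[
n(a_1-b_1)^2\le n\sum_j(a_j-b_j)^2=2n\sum_ja_j(a_j-b_j)+\kappa^2-1\lesssim K^{1/2}(\beta^{1/4}+n^{-1/4}),
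\]
which completes the proof of (c).
\end{proof}

\section{The resolvent martingale}

\begin{lemma}\label{mart}
Let $A$ be a soft anchor with $s=1-n\tr A^2>0$. Put
\[
r_k=1/\tr A^2-k,\qquad r=r_n=sr_0,\qquad\theta=\gamma(A)^{1/3}r_0 .
\]
Suppose that $\delta\ge\max\{n\gamma(A)^{2/3}/s,\,n^{-1/10}\}$. Let $k\in\{n-2,n-1,n\}$ and $S_k=\sum_{i\le k}z_iz_i^T$. With probability $1-O(\delta^D)$ there is $x$ with $|x|\le\sqrt r/\delta$ such that $Q=(A^{-1}+\sigma n-\sigma S_k/m+x)^{-1}$ is positive definite and
\begin{gather*}
|\tr Q-\tr A|\le\frac1{\delta\sqrt r},\qquad\tr Q^2\asymp\frac1r,\qquad\tr Q^3+\frac1{r^2}\gtrsim\frac{\theta^3}{r^3},\\
|\diag Q|^2\le\frac{\tr A^2}\delta,\qquad|\diag Q^2|^2\le\frac{\tr A^4}{\delta s^2},\qquad Q_{11}\ge\frac{A_{11}}2 .
\end{gather*}
\end{lemma}

\begin{proof}
We may assume that $\delta$ is smaller than any given constant. Put $\eps_k=\theta/r_k$. Then
\begin{equation}\label{det}
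\theta^3\ge r_0>n,\qquad\theta^2\lesssim r,\qquad\sum_{k<n}\eps_k^2\le\theta^2\Big(\frac1r-\frac1{r_0}\Big)=\frac{n\gamma(A)^{2/3}}s\le\delta .
\end{equation}
For the middle bound, write $\theta^2/r=\gamma(A)^{2/3}r_0/s$. Use $r_0\le2n$ if $s\le1/2$, and $\gamma(A)\le2r_0^{-3/2}$ if $s>1/2$. In particular, $\eps_k\lesssim n^{-1/3}$ and $r\gtrsim n^{2/3}$.

\emph{Step 1: the process.} Set $Q_0=A$ and
\[
u_k=\frac1{m-\sigma\tr Q_k},\qquad Q_{k+1}^{-1}=Q_k^{-1}+\sigma u_k-\frac{\sigma z_{k+1}z_{k+1}^T}m .
\]
Write $\phi_k=\tr Q_k^2$, $\psi_k=\tr Q_k^3$, $\Gamma_k=\psi_k+\sigma u_k\phi_k^2$ and $J_k=\Gamma_k/\phi_k^3$. Thus $u_0=1$ and $J_0\asymp\theta^3$. Call state $k$ \emph{regular} if
\[
Q_k\succ0,\qquad|u_k-1|\le\tfrac1{10},\qquad|\phi_k^{-1}-r_k|\le\tfrac r2,\qquad|J_k/J_0-1|\le\tfrac12 .
\]
In a regular state we have, dropping the index $k$ except on $r_k$ and using \eqref{det},
\begin{equation}\label{reg}
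\phi\asymp1/r_k,\qquad\eps^2\lesssim\phi\lesssim\eps^{3/2},\qquad\Gamma\asymp\eps^3,\qquad\psi\lesssim\eps^3,\qquad\|Q\|\lesssim\eps,\qquad\|Q^2\|_F\lesssim\eps^2 .
\end{equation}

\emph{Step 2: one increment.} Condition on a regular state, let $z$ be the next row, and write $\dd$ for the increment in this step. Let $\mathcal E$ be the event
\[
|z^TQz-\tr Q|\le\eps^{1/2},\qquad z^TQ^2z\le\eps^{5/4}.
\]
By \eqref{Q1} and \eqref{reg}, $\Pp(\mathcal E^c)\lesssim n^{-D}$. The symbol $[a,b]$ will denote a variable that equals $\mathcal M+\mathcal R$ on $\mathcal E$, where $\E\mathcal M=0$, $\|\mathcal M\|_q\lesssim a$ and $\|\mathcal R\|_q\lesssim b$ for every $q$.

Let $\zeta$ be complex with $|\zeta|\le c'/\eps$, for a small constant $c'$, and put $\zeta'=\zeta+\sigma u$. Define
\[
Q(\zeta)=(Q^{-1}+\zeta)^{-1},\qquad U(\zeta)=\frac1{m-\sigma\tr Q(\zeta)},\qquad\xi=z^TQ(\zeta')z-\tr Q(\zeta').
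\]
The eigenvalues of $Q(\zeta)$ and $Q(\zeta')$ are at most twice those of $Q$ in modulus. Hence $|\tr Q(\zeta)-\tr Q|\lesssim\phi/\eps\lesssim\eps^{1/2}$ and $|U|\le2$, at both $\zeta$ and $\zeta'$. Similarly $|\xi|\lesssim\eps^{1/4}$ on $\mathcal E$. By \eqref{SM} at $\zeta=0$, the next matrix $Q_{k+1}$ is positive definite on $\mathcal E$.

Let $W=I$ and $\alpha=\eps^2$, or let $W=e_je_j^T$ and $\alpha=(Q^2)_{jj}$. Put $N=Q(\zeta')WQ(\zeta')$. On $\mathcal E$, formula \eqref{SM} gives
\[
\dd\tr WQ(\zeta)=\tr W\big(Q(\zeta')-Q(\zeta)\big)+\sigma U(\zeta')\,z^TNz\,\big(1+\sigma U(\zeta')\xi\big)+O\big(|z^TNz||\xi|^2\big).
\]
By \eqref{Q1}--\eqref{Q3} and \eqref{reg}, for both choices of $W$,
\[
\|z^TNz-\tr N\|_q+\|\xi z^TNz\|_q\lesssim\alpha,\qquad|\E\,\xi z^TNz|+\|\xi^2z^TNz\|_q\lesssim\eps\alpha .
\]
The first term of the expansion is $-\sigma u\tr WQ(\zeta)^2+O(\eps\alpha)$. Also $U(\zeta')\tr N=U(\zeta)\tr WQ(\zeta)^2+O(\eps\alpha)$. Both estimates use $\tr WQ^3+\phi\tr WQ^2\lesssim\eps\alpha$. Consequently
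\begin{equation}\label{burgers}
\dd\tr WQ(\zeta)=\sigma\big(U(\zeta)-u\big)\tr WQ(\zeta)^2+[\alpha,\eps\alpha].
\end{equation}
Here $\mathcal M$ is the centered version of the polynomial term in $z$, and we set $\mathcal R=0$ off $\mathcal E$. Both are analytic in $\zeta$. By Cauchy's formula and Minkowski's inequality, the coefficient of $\zeta^l$ in the error is $[\eps^l\alpha,\eps^{l+1}\alpha]$. Now
\[
\sigma\big(U(\zeta)-u\big)=-u^2\phi\,\zeta+(u^2\psi+\sigma u^3\phi^2)\,\zeta^2+\cdots .
\]
Comparing coefficients in \eqref{burgers}, with $g_j=(Q^2)_{jj}$, gives
\begin{align*}
\dd\tr Q&=[\eps^2,\eps^3],&\dd Q_{jj}&=g_j\,[1,\eps],\\
\dd\phi&=u^2\phi^2+[\eps^3,\eps^4],&\dd g_j&=g_j\big(u^2\phi+[\eps,\eps^2]\big),\\
\dd\psi&=3u^2\phi\psi+\sigma u^3\phi^3+[\eps^4,\eps^5].
\end{align*}
Shrink $\mathcal E$ by requiring $|\dd\tr Q|\le1/10$ and $|\dd\phi|\le\phi/2$. The event still does not depend on $j$, and still $\Pp(\mathcal E^c)\lesssim n^{-D}$. Taylor's formula and \eqref{reg} now give $\dd u=[\eps^2,\eps^3]$ and $\dd\Gamma=3u^2\phi\Gamma+[\eps^4,\eps^5]$. Since $\eps^2/\phi^2\asymp\theta^2$ and $g_j\lesssim\eps Q_{jj}$, they also give
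\begin{equation}\label{closed}
\dd(\phi^{-1})=-u^2+\theta^2[\eps,\eps^2],\qquad\frac{\dd Y}Y=[\eps,\eps^2]\quad\text{for }Y\in\{J,\ Q_{jj},\ g_j/\phi\}.
\end{equation}

\emph{Step 3: summation.} Stop the process at the first irregular state or the first failure of $\mathcal E$. With probability $1-O(n^{-D})$ it is not stopped by such a failure. On that event the stopped quantities agree with the processes obtained by summing the stopped recursions above. The following norms refer to those processes.

By the Burkholder--Doob inequality and $\theta^2\lesssim r$,
\[
\Big\|\max_{l\le k}|\tr Q_l-\tr A|\Big\|_q\lesssim\Big(\sum_{l<k}\eps_l^4\Big)^{1/2}+\sum_{l<k}\eps_l^3\lesssim\theta^2r_k^{-3/2}\lesssim r^{-1/2}.
\]
The same bound holds for $u_l-1$. Summing over $k$ gives $\|\sum_k|u_k-1|\|_q\lesssim\theta^2r^{-1/2}\lesssim\sqrt r$. By \eqref{det} and \eqref{closed},
\[
\Big\|\max_k|\phi_k^{-1}-r_k|\Big\|_q\lesssim\sqrt r+\theta^2\sqrt\delta\lesssim r\sqrt\delta .
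\]
For each $Y$ in \eqref{closed}, the finite number $y=\|\max_k|Y_k/Y_0-1|\|_q$ satisfies $y\lesssim(1+y)\sqrt\delta$. Hence $y\lesssim\sqrt\delta$.

By Markov's inequality, with probability $1-O(\delta^D)$ the last state of the stopped process is regular. Then no stopping occurs, and all states up to $n$ are regular. Take $x=\sigma(\sum_{l<k}u_l-n)$, so that $Q=Q_k$. The bounds on $x$, the traces and $Q_{11}$ follow from the estimates above. For the diagonals, use $\|\sum_jY_j^2\|_q\le\sum_j\|Y_j\|_{2q}^2$ and $\phi_k/\phi_0\asymp1/s$, and apply Markov's inequality again.
\end{proof}

\section{Rigidity at an arbitrary soft edge}

In this section and the next two, $A$ is a critical soft anchor. Put
\[
M=\frac{B(A)-\sigma S}m=A^{-1}+\sigma n-\frac{\sigma S}m,\qquad\lambda=\lambda_p(M),\qquad\ell=n\gamma(A)^{1/3}.
\]
Since $n^{-2}\le\gamma(A)\le\|A\|/n+n^{-2}$,
\begin{equation}\label{ell}
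n^{1/3}\le\ell\le2\sqrt n,\qquad\ell/\sqrt n\lesssim(\beta(A)+n^{-1})^{1/6}.
\end{equation}
The number $\ell$ is the scale of the fluctuations of $\lambda$.

\begin{prop}\label{rigid}
With probability $1-O(K^{-D})$ there is $x_0$ with $|x_0|\le K\ell$ such that $R=(M-x_0)^{-1}$ is positive definite and
\begin{equation}\label{level}
\begin{gathered}
|\tr R-\tr A|\le\frac K\ell,\qquad\frac1{K\ell}\le\|R\|\le\|R\|_F\le\frac K\ell,\\
|\diag R|\le\frac K{\sqrt n},\qquad|\diag R^2|\le\frac Kn,\qquad R_{11}\ge\frac{A_{11}}K .
\end{gathered}
\end{equation}
In particular $|\lambda|\le2K\ell$. The same is true if one or two rows are deleted from $S$.
\end{prop}

\begin{proof}
We may assume that $K$ is large. Write $L=K^{1/11}$ and $\gamma=\gamma(A)$. For $0\le y\le L\gamma^{-1/3}=Ln/\ell$, put
\[
b_y=(A^{-1}+y)^{-1},\qquad\mu_y=1+\sigma\tr(A-b_y),\qquad A_y=b_y/\mu_y .
\]
We have $0\le\tr(A-b_y)\le y/n\le L/\ell$, so $\mu_y\in[1/2,2]$. Also $A/(1+y\gamma^{1/3})\preceq b_y\preceq A$. The matrix $A_y$ has parameter $m_y=m/\mu_y$, and
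\[
A_y^{-1}+\sigma n-\sigma S/m_y=\mu_y(M+x_y),\qquad x_y=y+\sigma n(\mu_y^{-1}-1).
\]
Let $s_y=1-n\tr A_y^2$. Then $s_0=x_{y}|_{y=0}=0$, and
\[
\frac{\dd x_y}{\dd y}=s_y,\qquad\frac{\dd s_y}{\dd y}=2n\mu_y\Gamma(A_y)\asymp n\gamma(b_y).
\]
The function $\gamma(b_y)$ decreases in $y$ and is at least $\gamma(1+y\gamma^{1/3})^{-4}$. At $y=L\gamma^{-1/3}$ we therefore have
\[
\max\{n\gamma^{2/3},\,ny\gamma(b_y)\}\lesssim s_y\lesssim Ln\gamma^{2/3}=L\ell^2/n .
\]
The geometric mean of the two lower bounds, with weights $1/3$ and $2/3$, gives $s_y\gtrsim L^{2/3}n\gamma(A_y)^{2/3}$. So Lemma \ref{mart} applies to $A_y$ with $\delta=L^{-1/2}$. Since $L^{-2}/n\lesssim\tr A_y^2\le1/n$, its parameters satisfy
\[
\ell^2\lesssim r\lesssim L^3\ell^2,\qquad\theta\gtrsim L^{-4/3}\ell .
\]
Moreover $0\le x_y\lesssim L^2\ell$ and $\tr A_y^4/s_y^2\lesssim\gamma^{4/3}/s_y^2\lesssim n^{-2}$.

Take $R=\mu_yQ$ and $x_0=-x_y-x/\mu_y$, with $Q$ and $x$ from Lemma \ref{mart}. Because $r=o(\theta^3)$, that lemma gives
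\[
\|Q\|\ge\tr Q^3/\tr Q^2\gtrsim\theta^3/r^2\gtrsim L^{-10}/\ell .
\]
The other bounds in \eqref{level} follow directly from the lemma. For deleted rows, relabel so that they come last.
\end{proof}

Let the \emph{level} $\K$ be the least power of two $K\le n^{c_0}$ for which such an $x_0$ exists, and let $\K=\infty$ if there is none. Then
\[
\Pp(\K=\infty)\lesssim n^{-D},\qquad\E[\K^q;\K<\infty]\lesssim1 .
\]
We record two deterministic consequences of $\K<\infty$.

Let $\zeta\in\mathbb C$ be at distance at least $\eta$ from the spectrum of $M$, where $\eta\le\ell$. Put $Q=(M-\zeta)^{-1}$ and $\Lambda=2\K(\ell+|\zeta|)/\eta$. Each eigenvalue of $Q$ is at most $\Lambda$ times the corresponding eigenvalue of $R$ in modulus, and $Q-R=(\zeta-x_0)QR$. Hence
\begin{equation}\label{move}
|\tr Q-\tr A|+\|Q\|_F\le\frac{\Lambda^C}\ell,\qquad|\diag Q|\le\frac{\Lambda^C}{\sqrt n},\qquad|\diag Q^2|\le\frac{\Lambda^C}n .
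\end{equation}
Next, if $x$ is real and $\lambda\ge x+v$ with $0<v\le\ell$, then
\begin{equation}\label{near}
\|(M-x)^{-1}\|_F\le2\K^2/v .
\end{equation}
Indeed, $x-x_0\le\lambda-x_0\le\K\ell$, so $(M-x)^{-1}\preceq(1+\K\ell/v)R$.

\section{The effect of one row}\label{onerow}

Let $|x|\le2K\ell$ and $\ell/K^2\le\eta\le\ell$. With $\chi(F)=(1-F)_+^5$, define
\[
h=h_{x,\eta}=\chi\big(\eta^2\tr(M-x)^{-2}\big)\,\mathbf 1\{\lambda>x\}.
\]
This function takes values in $[0,1]$ and vanishes unless $\lambda>x+\eta$. Fix a row $z$. Let $M'=M+\sigma zz^T/m$ be the minor without it, with least eigenvalue $\lambda'$ and level $\K'$. From now on $\Lambda=2K\K'$.

First,
\begin{equation}\label{close}
\Pp\big(|\lambda-\lambda'|>n^{-3c_0}\ell\big)\lesssim n^{-D}.
\end{equation}
If $\sigma=-1$, this follows from $\lambda'\le\lambda\le\lambda'+(z^Te)^2/m$, where $e$ is a unit eigenvector of $M'$ for $\lambda'$. If $\sigma=1$, then $\lambda\le\lambda'$. Apply \eqref{move} to $M'$ at $\zeta=\lambda'-n^{-3c_0}\ell$. By \eqref{Q1}, the denominator in \eqref{SM} is positive with probability $1-O(n^{-D})$, and then $\lambda>\zeta$.

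Call the minor \emph{good} if $\K'<\infty$ and $\lambda'\ge x+\eta/4$. By \eqref{close},
\begin{equation}\label{notgood}
\Pp(h\ne0\text{ and the minor is not good})\lesssim n^{-D}.
\end{equation}

Condition on a good minor. Put $Q=(M'-x)^{-1}$ and $u=1/(m-\sigma\tr Q)$, and for $k=1,2,3$ put
\[
N_k=\eta^{k-1}Q^k,\qquad\xi_k=z^TN_kz-\tr N_k .
\]
We have $0\preceq N_k\preceq16Q$ and $N_2,N_3\preceq4\eta Q^2$. So \eqref{move} gives $u=1+o(1)$ and
\begin{equation}\label{Nk}
\begin{gathered}
\|N_k\|_F\le\frac{\Lambda^C}\ell,\qquad|\diag N_k|\le\frac{\Lambda^C}{\sqrt n}\qquad(k=1,2,3),\\
\tr N_k\le\frac{\Lambda^C}\ell,\qquad|\diag N_k|\le\frac{\Lambda^C\ell}n\qquad(k=2,3).
\end{gathered}
\end{equation}
For $|\xi|\le1/4$, formula \eqref{SM} shows that $\lambda>x$ and $h=H(\xi):=\chi(F(\xi))$, where
\[
F(\xi)=\eta^2\tr Q^2+2\sigma U(\tr N_3+\xi_3)+U^2(\tr N_2+\xi_2)^2,\qquad U=\frac1{u^{-1}-\sigma\xi_1}.
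\]
The derivatives of $H$ of order at most four are bounded on this ball. At $\xi=0$,
\begin{equation}\label{derivs}
|\partial_1H|+|\partial_2H|+|\partial_1^2H|\lesssim\frac{\Lambda^C}\ell,\qquad\partial_3H=2\sigma u\,\chi'(F(0)),
\end{equation}
and $F(0)=\eta^2\tr Q^2+o(1)$. Let $P_k$ be the Taylor polynomial of $H$ of degree $k\le3$. Since $0\le h\le1$, we have for \emph{all} values of $\xi$
\begin{equation}\label{taylor}
|h-P_k(\xi)|\lesssim|\xi|^{k+1}.
\end{equation}

\section{Anti-concentration and comparison}

We write $\Pp^*$ and $\E^*$ when the rows are those of $Z^*$.

\begin{prop}\label{anti}
Under Assumption \ref{ass2}, $\sup_x\Pp^*(|\lambda-x|\le\ell/K)\lesssim K^{-1/4}$.
\end{prop}

\begin{proof}
We omit the asterisks and assume that $K$ is large. Put $v=\ell/K$. It suffices to bound $\Pp(2v\le\lambda-x\le4v)$. By Proposition \ref{rigid} we may assume $|x|\le K^{c_1}\ell$, where $c_1$ is a small absolute constant chosen below.

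Let $\zeta=x-\ell+\mathrm i\ell$ and $W(M)=\Re(M-\zeta)^{-1}$. With superscripts denoting deleted rows, put
\[
Y_i=z_i^TW(M^{(i)})z_i-\tr W(M^{(i)}).
\]
We show that $\sum_iY_i$ is small in $L^2$, but that it is strongly correlated with $h$ if $\lambda$ is often close to $x$.

\emph{Step 1: an upper bound.} A rank-one change of $M$ changes $W$ by at most $2/\ell$ in Frobenius norm. For each eigenvalue $a$ of $A$ we have $|a^{-1}+\sigma n-\zeta|\gtrsim\ell/(na)$. Hence $\|W\|_F\lesssim n$ always. Together with \eqref{Q1} and \eqref{move}, this gives $\E Y_i^2\lesssim K^{Cc_1}\ell^{-2}$.

For $k\ne i$, define $Y_i^{(k)}$ like $Y_i$, with $M^{(ik)}$ in place of $M^{(i)}$. It does not depend on $z_k$ and is centered in $z_i$. Therefore
\[
\E Y_iY_k=\E\big(Y_i-Y_i^{(k)}\big)\big(Y_k-Y_k^{(i)}\big).
\]
Apply \eqref{SM} to $Q=(M^{(ik)}-\zeta)^{-1}$ and $z_k$. By \eqref{Q1} and \eqref{move}, the denominator has modulus at least $1/2$ with probability $1-O(n^{-D})$. In that case $\|W(M^{(i)})-W(M^{(ik)})\|_F\le2|Qz_k|^2$. It follows that $\|Y_i-Y_i^{(k)}\|_2\lesssim K^{Cc_1}\ell^{-2}$. Since $\ell^2\le4n$, choosing $c_1$ small gives
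\begin{equation}\label{sumY}
\Big\|\sum_iY_i\Big\|_2\lesssim K^{1/4}n\ell^{-2}.
\end{equation}

\emph{Step 2: a lower bound.} Take $\eta=vK^{-1/4}$ and $h=h_{x,\eta}$, and apply Section \ref{onerow} with $z=z_i$. By \eqref{notgood}, minors that are not good contribute $O(n^{-D})$ to $\E hY_i$. For a good minor, write $W=W(M')$. Then \eqref{Nk}, \eqref{derivs} and \eqref{taylor} with $k=1$ give
\[
-\sigma\,\E[hY_i\mid M']=2u\,|\chi'(F(0))|\,\Cov(z^TN_3z,z^TWz)+O(\Lambda^C\ell^{-3}).
\]
An eigenvalue $x+y$ of $M'$, where $y>0$, corresponds to the eigenvalues $\eta^2y^{-3}$ of $N_3$ and $(y+\ell)/((y+\ell)^2+\ell^2)$ of $W$. Both are positive and decreasing in $y$. By \eqref{Q2}, \eqref{Q3} and Assumption \ref{ass2}, the covariance is at least $\tau\tr N_3W$. In particular, the main term is nonnegative.

Let $\Omega_i=\{v\le\lambda'-x\le5v,\ \K'\le K^{1/10}\}$. On this event \eqref{near} gives $\eta^2\tr Q^2\le4K^{-1/10}$, so $|\chi'(F(0))|\ge1$. Also $\tr N_3W\gtrsim\eta^2v^{-3}\ell^{-1}=K^{1/2}\ell^{-2}$. Summing over $i$ and using \eqref{sumY}, we obtain
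\[
K^{1/2}\ell^{-2}\sum_i\Pp(\Omega_i)\lesssim K^{1/4}n\ell^{-2}+K^Cn\ell^{-3}.
\]
Thus $\Pp(\Omega_i)\lesssim K^{-1/4}$ for some $i$. Finally, $\Pp(2v\le\lambda-x\le4v)\le\Pp(\Omega_i)+O(K^{-D})$ by \eqref{close}.
\end{proof}

\begin{prop}\label{compare}
Take one or two critical soft anchors $A_\nu$, each with its own sign, and real numbers $x_\nu$. Let $\lambda^\nu$ be the corresponding least eigenvalues, and let $\beta=\max_\nu\beta(A_\nu)$. Under Assumptions \ref{ass1} and \ref{ass2},
\[
\big|\Pp(\lambda^\nu\ge x_\nu\ \forall\nu)-\Pp^*(\lambda^\nu\ge x_\nu\ \forall\nu)\big|\lesssim K^{-1/4}+K^C(n^{-1}+\Delta\beta)^{1/6}.
\]
\end{prop}

\begin{proof}
If $|x_\nu|>K\ell_\nu$, Proposition \ref{rigid} shows that the $\nu$th constraint has probability within $O(K^{-D})$ of $0$ under both laws, or of $1$ under both. So assume $|x_\nu|\le K\ell_\nu$.

Let $\eta_\nu=\ell_\nu/K^2$, and let $\mathbf h$ be the product of the functions $h_{y_\nu,\eta_\nu}$, for any $|y_\nu|\le2K\ell_\nu$. We claim that
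\begin{equation}\label{lind}
|\E\mathbf h-\E^*\mathbf h|\lesssim K^C\Big(n^{-1/6}+\Delta\max_\nu\frac{\ell_\nu}{\sqrt n}\Big).
\end{equation}
Replace the rows of $Z$ by those of $Z^*$ one at a time. Every intermediate array satisfies Assumption \ref{ass1}. By \eqref{notgood}, we may condition in each step on minors that are good for every $\nu$. Let $\Lambda$ be the larger of the values of $2K\K'$. Expand $\mathbf h$ to third order in the at most six variables $\xi_k^\nu$, as in \eqref{taylor}, and compare the two laws of the row term by term.

The terms of order zero and one agree. The remainder has expectation $O(\Lambda^Cn^{-4/3})$, by \eqref{Q1}, \eqref{ell} and \eqref{Nk}.

By \eqref{Q2}, the expectations of a second-order monomial differ by at most $\Delta|\diag N||\diag N'|$, where $N,N'$ are the two matrices involved. If one of them has $k\ge2$, this is at most $\Lambda^C\Delta\max_\nu\ell_\nu\,n^{-3/2}$ by \eqref{Nk}. If both have $k=1$, it is $O(\Lambda^C/n)$, and the coefficient is $O(\Lambda^Cn^{-1/3})$ by \eqref{derivs}.

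For a third-order monomial with matrices $N,N',N''$, expand the expectation in cumulants of the entries. The pairings give $8\tr NN'N''$ under both laws. The other partitions of the six indices have block sizes $(4,2)$, $(3,3)$ or $(6)$. Up to permuting the matrices and inserting bounded cumulants, they give the sums
\[
\sum_jN_{jj}(N'N'')_{jj},\qquad\sum_{j,l}N_{jj}N'_{jl}N''_{ll},\qquad\sum_{j,l}N_{jl}N'_{jl}N''_{jl},\qquad\sum_jN_{jj}N'_{jj}N''_{jj}.
\]
Let $d$ be the largest Euclidean norm of the three diagonals, and $e\ge d$ the largest Frobenius norm. The matrices are positive semidefinite, so all their entries are at most $d$ in modulus. By the Cauchy--Schwarz inequality, each sum is $O(de^2)=O(\Lambda^Cn^{-7/6})$.

The levels have bounded moments. Taking expectations and summing over the $n$ rows proves \eqref{lind}.

To remove the smoothing, let $v_\nu=\ell_\nu/K$. By \eqref{near}, under either law,
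\[
\Pp(\lambda^\nu\ge y_\nu+v_\nu\ \forall\nu)-O(K^{-2})\le\E\mathbf h\le\Pp(\lambda^\nu>y_\nu\ \forall\nu).
\]
Apply this with $y_\nu=x_\nu$ and with $y_\nu=x_\nu-v_\nu$. Then \eqref{lind}, \eqref{ell} and Proposition \ref{anti} finish the proof.
\end{proof}

\section{Proofs of the main theorems}

Call a barrier $B$ \emph{slack} if $B-\sigma S\succ0$ with probability $1-O(K^{-D})$, and \emph{violated} if $B-\sigma S\succeq0$ with probability $O(K^{-D})$. In both cases the bound is to hold for all arrays satisfying Assumption \ref{ass1}.

\begin{lemma}\label{tri}
Let $A$ be a soft anchor with parameters $m$ and $\beta$.
\begin{enumerate}
\item[(a)] If $B\succeq B(A)+Km\sqrt n$, then $B$ is slack.
\item[(b)] If $B\succeq B(A)-Km\sqrt n$, then either $B$ is slack, or $B=B(A')-x$ for some real $x$ and some critical soft anchor $A'$ with $\beta(A')\lesssim K(\beta+n^{-1})^{1/4}$.
\item[(c)] If $A$ is critical and $B\preceq B(A)$, then either $B$ is violated, or $B=B(A')-x$ as in (b), with $m'\asymp m$ and $0\le x\le Km\sqrt n$.
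\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $G=A/m$, let $e$ be a unit vector, and for $y\ge0$ put
\[
\hat G=G+yee^T,\qquad\hat m=\frac1{1-\sigma\tr\hat G},\qquad\hat A=\hat m\hat G .
\]
As $y$ increases, $\|\hat A\|$ tends to $\infty$ if $\sigma=1$ and to $1$ if $\sigma=-1$. So $\hat A$ is critical for some $y$. For that $y$,
\[
|\hat m-m|=m\hat my\le m\|\hat A\|\le m/\sqrt n .
\]
Hence $B(\hat A)=\hat G^{-1}+\sigma n\hat m\preceq B(A)+m\sqrt n$. Apply Proposition \ref{rigid} to $\hat A$, and use $\ell\le2\sqrt n$.

(b) Follow the curve of $B$ downward from $w=\infty$, as long as $f'(w)\ge0$ and $f(w)\ge-Km\sqrt n$. Every anchor $A'$ met on the way satisfies $B(A)\preceq B(A')+2Km\sqrt n$. By Lemma \ref{two}(a), it is soft and $m'\lesssim m$. So we do not approach $w_0$. Either we reach $f(w)=-Km\sqrt n$, and $B$ is slack by (a), or we reach a critical anchor, and Lemma \ref{two}(c) applies.

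(c) We have $f_*(B)\ge0$. Suppose first that $f_*(B)\le Km\sqrt n$. By Lemma \ref{two}(b), the anchors on the curve with $f(w)\le2Km\sqrt n$ have $m'\asymp m$. So the infimum is attained, at a critical anchor to which Lemma \ref{two}(c) applies.

If instead $f_*(B)>Km\sqrt n$, choose $B'$ on the segment from $B$ to $B(A)$ with $f_*(B')=Km\sqrt n$. By the first case, $B\preceq B'=B(A')-Km\sqrt n$ with $m'\asymp m$. Proposition \ref{rigid} for $A'$ shows that $B$ is violated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} and Theorem \ref{thm2}(iii)]
Fix $t$. For each relevant sign, either $B_\sigma(t)\succeq B(A_\sigma)$ or $B_\sigma(t)\preceq B(A_\sigma)$, so Lemma \ref{tri}(b) or (c) applies. If some barrier is violated, the two probabilities being compared are both $O(K^{-D})$. Slack barriers can be dropped at the same cost. Each remaining constraint \eqref{barrier} has the form $\lambda\ge x/m'$ for a critical soft anchor. By Proposition \ref{compare} and $\Delta\lesssim1$, the two probabilities differ by
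\[
O\big(K^{-1/4}+K^C(n^{-1}+\Delta\beta)^{1/24}\big).
\]
We may assume $n^{-1}+\Delta\beta\le1$. Take $K$ to be a small negative power of this number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Now $B_-(t)=B_+(t)-2n$. Given an anchor $A'$ for $\sigma=1$, put $G=A'/m'$, so that $\tr G<1$. Define $\tilde m=1/(1+\tr G)$ and $\tilde A=\tilde mG$. Then $\tilde A\preceq A'$, and $\tilde A$ is an anchor for $\sigma=-1$ with $\tilde m>1/2$. Since $m'+\tilde m=2/(1-(\tr G)^2)\ge2$,
\begin{equation}\label{dom}
B(A')-2n=G^{-1}+n(m'-2)\succeq G^{-1}-n\tilde m=B(\tilde A).
\end{equation}

Fix $t$, and treat $B_+(t)$ as in the preceding proof. Unless it is violated, we have $B_+(t)\succeq B(A')-x$, where
\[
0\le x\lesssim Km'\sqrt n,\qquad\beta(A')\lesssim K(\beta+n^{-1})^{1/4}.
\]
Indeed, take $A'=A_+$ and $x=0$ if $t\ge E_+$, and use Lemma \ref{tri}(c) otherwise. If $m'\ge3$, then $B_-(t)\succeq n(m'-2)-x>0$, so $B_-(t)$ is slack. If $m'<3$, then \eqref{dom} gives $B_-(t)\succeq B(\tilde A)-O(K\sqrt n)$, so Lemma \ref{tri}(b) applies with $\tilde A$. We conclude as before, with exponent $1/96$ in place of $1/24$.

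Finally, $T^*=t$ requires both constraints to hold and one of the two matrices to be singular. Take $K$ to be a small power of $n$. In each of the alternatives above this event has probability $O(K^{-1/4})$, by the definitions or by Proposition \ref{anti}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii) and (iv)]
By Theorem \ref{thm1}, it suffices to find a sign $\sigma$ such that $T=\lambda_1(\sigma(\hat\Sigma-\Sigma_0))$ with probability $1-O(1/n)$ for every array.

In case (ii), Chebyshev's inequality gives $\tr\hat\Sigma\ge\frac23\tr\Sigma$ with this probability. Since $\hat\Sigma$ has rank at most $n$, we then have
\[
\lambda_1(\hat\Sigma-\Sigma_0)\ge n^{-1}\tr\hat\Sigma-\|\Sigma_0\|\ge\|\Sigma_0\|\ge\lambda_1(\Sigma_0-\hat\Sigma).
\]

In case (iv), every anchor has $m\le1+\sqrt{p/n}\lesssim1$. Let $K$ be a small power of $n$, let $t_0=(E_++E_-)/2$, and let $\sigma$ be the sign of the larger edge. Since $\Sigma^{-1}\succeq\tau$, we have $B_\sigma(t_0)\preceq B(A_\sigma)-\tau^2n/2$. This barrier is violated, by Proposition \ref{rigid}. For the other sign, $f_*(B_{-\sigma}(t_0))\le-\tau^2n/2$. On the increasing part of its curve, choose $w$ with $f(w)=-\tau^2n/4$. As $f'\le1$, we have $w-w_0\ge\tau^2n/4$. So $\tr G\le4p/(\tau^2n)\lesssim1$, and the anchor at $w$ is soft. By Lemma \ref{tri}(a), $B_{-\sigma}(t_0)$ is slack.
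\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
All the probability estimates, until the last paragraph, are for the Gaussian array. Let $m=m_+$, and let $K$ be a large constant. Choose $t_*>E_+$ with $f_*(B_+(t_*))=-Km\sqrt n$. Then
\[
B:=B_+(t_*)=B(A')+Km\sqrt n
\]
for a critical anchor $A'$. Since $B(A_+)\preceq B$, Lemma \ref{two}(c) gives $m/2\le m'\le2m$. The same lemma, in case (b) with the two anchors exchanged, gives $\beta_0\lesssim K(\beta(A')+n^{-1})^{1/4}$. So for large $n$ we have $\beta(A')\ge\beta_1$, where $\beta_1>0$ depends only on $\beta_0$ and $K$. By \eqref{dom} and Lemma \ref{tri}(a), both $B_+(t_*)$ and $B_-(t_*)$ are slack. Fix $K$ so that $\Pp(T^*>t_*)\le0.01$.

The matrices $B$ and $A'$ are diagonal, $A'_{11}=\|A'\|\ge\sqrt{\beta_1/n}$, and $B_{11}\ge nm'$. Let $B^L$ be obtained from $B$ by dividing $B_{11}$ by $1+L/\sqrt n$, where $L\le\sqrt n$. If $B^L-S\succeq0$, then the matrix $M$ associated with $A'$ satisfies
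\[
M+2K\sqrt n\succeq\tfrac12L\sqrt n\,e_1e_1^T .
\]
Choose a constant $K_1$ so that the conclusion of Proposition \ref{rigid}, with $K_1$ in place of $K$, holds with probability at least $0.99$. On that event, testing the last inequality on the vector $Re_1$ gives
\[
\frac{L\beta_1}{2K_1^2\sqrt n}\le\tfrac12L\sqrt n\,R_{11}^2\le R_{11}+(x_0+2K\sqrt n)(R^2)_{11}\le\frac{K_1(1+2K_1+2K)}{\sqrt n}.
\]
This is impossible for a large constant $L$. Fix such an $L$, so that $\Pp^*(B^L-S\succeq0)\le0.01$.

The event $B-S\succeq0$ is the same as $ZB^{-1}Z^T\preceq I_n$. When columns $2,\dots,p$ are Gaussian, rotational invariance shows that its conditional probability, given the first column $\xi$, is a nonincreasing function $\pi(|\xi|^2)$. We have just proved that $\E\,\pi((1+L/\sqrt n)\chi_n^2)\le0.01$. As $\Pp(\chi_n^2\le n)\ge1/2$, it follows that $\pi(n+L\sqrt n)\le0.02$. If $\xi$ has independent entries with law $\nu_\mu$, the central limit theorem gives
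\[
\Pp(|\xi|^2\ge n+L\sqrt n)\to1-\Phi\big(L/\sqrt{\mu-1}\big),
\]
where $\Phi$ is the standard normal distribution function. The limit exceeds $0.45$ for large $\mu$. Hence $\Pp(T>t_*)\ge0.45\times0.98>0.44$ for large $n$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Bai and Silverstein(2010)]{BS} Bai, Z. and Silverstein, J. W. (2010). \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd edn. Springer.

\bibitem[Bai and Yao(2008)]{BY} Bai, Z. and Yao, J. (2008). Central limit theorems for eigenvalues in a spiked population model. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 44.

\bibitem[Bao et al.(2015)]{BPZ} Bao, Z., Pan, G. and Zhou, W. (2015). Universality for the largest eigenvalue of sample covariance matrices with general population. \emph{Ann. Statist.} 43.

\bibitem[Batson et al.(2012)]{BSS} Batson, J., Spielman, D. A. and Srivastava, N. (2012). Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} 41.

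\bibitem[Brailovskaya and van Handel(2024)]{BvH} Brailovskaya, T. and van Handel, R. (2024). Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.} 34.

\bibitem[Chafa\"i and Tikhomirov(2018)]{CT} Chafa\"i, D. and Tikhomirov, K. (2018). On the convergence of the extremal eigenvalues of empirical covariance matrices with dependence. \emph{Probab. Theory Related Fields} 170.

\bibitem[Chen and Lyu(2026)]{CL} Chen, G. and Lyu, X. (2026). Tracy--Widom law for sample covariance matrices under quadratic form concentration. arXiv:2610.41416.

\bibitem[Cheng and Montanari(2024)]{CM} Cheng, C. and Montanari, A. (2024). Dimension free ridge regression. \emph{Ann. Statist.} 52.

\bibitem[Ding et al.(2026)]{DHX} Ding, X., Hu, Y. and Xie, J. (2026). Bias-corrected multiplier bootstrap inference for spectral edges of large covariance matrices. arXiv:2607.08089.

\bibitem[El Karoui(2007)]{EK} El Karoui, N. (2007). Tracy--Widom limit for the largest eigenvalue of a large class of complex sample covariance matrices. \emph{Ann. Probab.} 35.

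\bibitem[El Karoui and Purdom(2016)]{EKP} El Karoui, N. and Purdom, E. (2016). The bootstrap, covariance matrices and PCA in moderate and high-dimensions. arXiv:1608.00948.

\bibitem[F\'eral and P\'ech\'e(2009)]{FP} F\'eral, D. and P\'ech\'e, S. (2009). The largest eigenvalues of sample covariance matrices for a spiked population: diagonal case. \emph{J. Math. Phys.} 50.

\bibitem[Han et al.(2018)]{HXZ} Han, F., Xu, S. and Zhou, W.-X. (2018). On Gaussian comparison inequality and its application to spectral analysis of large random matrices. \emph{Bernoulli} 24.

\bibitem[Hu et al.(2026)]{HHB} Hu, C., Hu, J. and Bai, Z. (2026). Local laws and edge universality for noncentral sample covariance matrices. arXiv:2608.27307.

\bibitem[Jiang and Bai(2021)]{JB} Jiang, D. and Bai, Z. (2021). Generalized four moment theorem and an application to CLT for spiked eigenvalues of high-dimensional covariance matrices. \emph{Bernoulli} 27.

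\bibitem[Knowles and Yin(2017)]{KY} Knowles, A. and Yin, J. (2017). Anisotropic local laws for random matrices. \emph{Probab. Theory Related Fields} 169.

\bibitem[Koltchinskii and Lounici(2017)]{KL} Koltchinskii, V. and Lounici, K. (2017). Concentration inequalities and moment bounds for sample covariance operators. \emph{Bernoulli} 23.

\bibitem[Lee and Schnelli(2016)]{LS} Lee, J. O. and Schnelli, K. (2016). Tracy--Widom distribution for the largest eigenvalue of real sample covariance matrices with general population. \emph{Ann. Appl. Probab.} 26.

\bibitem[Lopes et al.(2019)]{LBA} Lopes, M. E., Blandino, A. and Aue, A. (2019). Bootstrapping spectral statistics in high dimensions. \emph{Biometrika} 106.

\bibitem[Lopes et al.(2023)]{LEM} Lopes, M. E., Erichson, N. B. and Mahoney, M. W. (2023). Bootstrapping the operator norm in high dimensions: error estimation for covariance matrices and sketching. \emph{Bernoulli} 29.

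\bibitem[Nualart(2006)]{Nu} Nualart, D. (2006). \emph{The Malliavin Calculus and Related Topics}, 2nd edn. Springer.

\bibitem[Pillai and Yin(2014)]{PY} Pillai, N. S. and Yin, J. (2014). Universality of covariance matrices. \emph{Ann. Appl. Probab.} 24.

\bibitem[Schnelli and Xu(2021)]{SX} Schnelli, K. and Xu, Y. (2021). Convergence rate to the Tracy--Widom laws for the largest eigenvalue of sample covariance matrices. arXiv:2108.02728.

\bibitem[Srivastava and Vershynin(2013)]{SV} Srivastava, N. and Vershynin, R. (2013). Covariance estimation for distributions with $2+\varepsilon$ moments. \emph{Ann. Probab.} 41.

\bibitem[Tao and Vu(2010)]{TV} Tao, T. and Vu, V. (2010). Random matrices: the distribution of the smallest singular values. \emph{Geom. Funct. Anal.} 20.

\bibitem[von Soosten and Warzel(2019)]{vSW} von Soosten, P. and Warzel, S. (2019). Random characteristics for Wigner matrices. \emph{Electron. Commun. Probab.} 24.

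\bibitem[Xie(2026)]{Xie} Xie, J. (2026). Multiplier bootstrap and edge phase transitions of high-dimensional covariance matrices. arXiv:2608.15053.

\bibitem[Zhang et al.(2024)]{ZJY} Zhang, G., Jiang, D. and Yao, F. (2024). Universal bootstrap for spectral statistics: beyond Gaussian approximation. arXiv:2412.20019.

\end{thebibliography}
\end{document}
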